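\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{question}{Question}

\newcommand{\query}{\textsf{query}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{Simple Explicit and Implicit Dynamic Coloring\\ via Levels of Fixed Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Henzinger, Neumann and Wiese showed how to maintain two colorings of an
$n$-vertex graph under edge insertions and deletions in polylogarithmic time:
an explicit coloring with $O(\alpha\log n)$ colors and an implicit coloring
with $2^{O(\alpha)}$ colors. Here $\alpha$ is the \emph{current} arboricity of
the graph.

We give short, self-contained proofs of both theorems. We arrange the vertices
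in levels of \emph{fixed} sizes $1,2,4,\dots$ and swap two vertices of
consecutive levels whenever the lower one has more than three times the degree
of the upper one in a suitable subgraph. This rule uses no degree thresholds
and no estimate of $\alpha$. Adaptivity follows by averaging, and the update
time follows because each swap increases a single edge count. The implicit
coloring needs neither a forest decomposition nor dynamic trees.
\end{abstract}

\section{Introduction}

In dynamic graph coloring, a simple graph $G=(V,E)$ on $n$ vertices starts
without edges and is changed by \emph{updates}, each of which inserts or
deletes one edge. The task is to keep adjacent vertices differently colored,
using few colors and little time. We measure the number of colors against the
\emph{arboricity} $\alpha$, the least positive number of forests that cover
$E$. An algorithm is \emph{adaptive} if its bound holds at all times for the
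arboricity of the current graph, which it is not told.

A coloring is \emph{explicit} if the colors are kept in an array. It is
\emph{implicit} if they are computed on demand by an operation $\query(v)$;
adjacent vertices must then get different answers whenever no update lies
between the two queries. The distinction matters because, by a lower bound of
Barba et al.~\cite{barba}, even forests have no explicit $O(1)$-coloring with
polylogarithmic update time.

Improving on Solomon and Wein~\cite{sw}, Henzinger, Neumann and
Wiese~\cite{hnw} obtained an adaptive explicit $O(\alpha\log n)$-coloring. They
also introduced implicit colorings and obtained an adaptive one with
$2^{O(\alpha)}$ colors. Both results rest on an adaptive edge orientation of
outdegree $O(\alpha)$. To maintain it, they stack $\Theta(\log^2 n)$ levels,
grouped according to $\Theta(\log n)$ degree thresholds, and analyze them by
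comparison with $\Theta(\log n)$ copies of a data structure of Bhattacharya et
al.~\cite{bhnt}. Their implicit coloring also uses a dynamic forest
decomposition and top trees.

Later work simplified the steps that come \emph{after} the orientation. Liu et
al.~\cite{liu} simplified the forest decomposition, and Ghaffari and
Grunau~\cite{gg} observed that the Cole--Vishkin technique~\cite{cv} can
replace the top trees. Ghaffari and Koo~\cite{gk} derived an explicit coloring
from an orientation by using random palettes. All of these still need an
algorithm for the orientation, and the most direct one, due to Brodal and
Fagerberg~\cite{bf}, must be given a bound on $\alpha$. This raises the
following question.

\begin{question}
Is there an elementary proof of the two coloring theorems that includes the
adaptive orientation?
\end{question}

\subsection{Our Contributions}

We give such a proof. It uses only arrays, binary heaps, a search tree, and the
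fact that any $s$ vertices span at most $\alpha s$ edges. We work on a word RAM
in which counters fit in $O(1)$ words and a uniform random integer can be drawn
in constant time. Amortized bounds exclude $O(n\log n)$ time for initialization.

\head{Adaptive explicit colorings.}
The first result is Theorem~1 of~\cite{hnw}. As there, the adversary is
oblivious, so the updates do not depend on the random choices of the algorithm.

\begin{thm}\label{thm:explicit}
An explicit coloring with $O(\alpha\log n)$ colors, where $\alpha$ is the
current arboricity, can be maintained by a randomized algorithm in expected
amortized time $O(\log^2 n)$ per update.
\end{thm}

\head{Adaptive implicit colorings.}
The second result is Theorem~2 of~\cite{hnw}, with the amortized update time
lowered from $O(\log^3 n)$ to $O(\log^2 n)$.

\begin{thm}\label{thm:implicit}
An implicit coloring with $2^{O(\alpha)}$ colors, where $\alpha$ is the current
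arboricity, can be maintained deterministically in amortized time
$O(\log^2 n)$ per update and worst-case time $O(\alpha\log n)$ per query.
\end{thm}

\head{Dynamic arboricity decomposition.}
Corollary~6 of~\cite{hnw} comes as a by-product, although our colorings do not
use it.

\begin{cor}\label{cor:forests}
A partition of the edges into $O(\alpha)$ forests, where $\alpha$ is the
current arboricity, can be maintained deterministically in amortized time
$O(\log^2 n)$ per update.
\end{cor}

Replacing the heaps by buckets reduces all three update times to $O(\log n)$;
see Appendix~\ref{sec:faster}. We do not treat the intermediate trade-off or
the black-box reduction of~\cite[Theorems~4 and~5]{hnw}.

\head{The idea and its sources.}
The structures of~\cite{bhnt,hnw} prescribe a degree threshold for each level
and then prove that the levels shrink. Since the right threshold depends on
$\alpha$, they have to provide for all of its possible values. We prescribe the
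\emph{sizes} of the levels and compare degrees only with one another. The
number of levels is then logarithmic by definition, and $\alpha$ occurs only in
the analysis.

Goodrich and Pszona~\cite{gp} used levels of prescribed size for \emph{static}
graphs of unknown sparsity, and Lemma~\ref{lem:degree} is their averaging
argument. Our contribution is the swap rule that maintains such levels; we are
not aware of an earlier use of it. Up to sign and an additive constant per
edge, our potential function is the edge part of the potential in~\cite{bhnt}.
The vertex part of that potential is no longer needed. Separate palettes for
separate levels come from~\cite{sw,hnw}, and the random recoloring of the more
recently colored endpoint comes from Bhattacharya et al.~\cite{bchn}. Our
queries combine the parities and timestamps of~\cite{hnw} with the splitting of
out-edges by their index, as in Goldberg, Plotkin and Shannon~\cite{gps}.
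Appendix~\ref{sec:related} discusses further work.

\section{Levels of Fixed Size}\label{sec:levels}

In this section we maintain $O(\log n)$ levels such that every vertex has
$O(\alpha)$ neighbors on its own level and above. By adding fewer than $n$
isolated vertices, we may assume that $n=2^{k+1}-1$.

\head{Levels and Invariant.}
We partition $V$ into \emph{levels} $V_0,\dots,V_k$ with $|V_i|=2^{k-i}$, and
write $\ell(x)$ for the level of a vertex $x$. Let
$Z_i=V_i\cup\dots\cup V_k$ and $Z_{k+1}=\emptyset$. Let $G_i$ be the subgraph
induced by $Z_i$, and let $d_i(x)$ be the number of neighbors of $x$ in $Z_i$.
There is one invariant:
\begin{equation}\label{eq:inv}
 d_i(u)\le 3\,d_i(v)
 \qquad\text{for all $i<k$, $u\in V_i$ and $v\in V_{i+1}$.}
\end{equation}
It holds for any partition of the initial edgeless graph.

\head{Updates.}
We insert or delete the edge. Then, as long as some $u\in V_i$ and
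$v\in V_{i+1}$ satisfy $d_i(u)>3d_i(v)$, we \emph{swap} them: $u$ moves to
level $i+1$ and $v$ moves to level $i$. The \emph{cost} of this swap is
$d_i(u)$, which is at least $1$. Note that among the sets $Z_j$ the swap
changes only $Z_{i+1}$, where $u$ replaces $v$.

\head{Analysis.}
We first bound the degrees and then the total cost of the swaps.

\begin{lem}\label{lem:degree}
If \eqref{eq:inv} holds, then $d_i(u)\le 24\alpha$ for all $i$ and all
$u\in V_i$.
\end{lem}
\begin{proof}
For $i=k$ we have $Z_k=\{u\}$ and $d_k(u)=0$. For $i<k$ we have
$|Z_i|<4|V_{i+1}|$, and so
\[
 \sum_{v\in V_{i+1}} d_i(v)\;\le\;2|E(G_i)|\;\le\;2\alpha|Z_i|
 \;\le\;8\alpha|V_{i+1}|.
\]
Hence some $v\in V_{i+1}$ has $d_i(v)\le 8\alpha$, and
$d_i(u)\le 3d_i(v)\le 24\alpha$.
\end{proof}

\begin{lem}\label{lem:cost}
The swaps made during $t$ updates have total cost at most $6kt$. In particular,
every update terminates.
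\end{lem}
\begin{proof}
Let $e(X,Y)$ be the number of pairs $(x,y)\in X\times Y$ with $\{x,y\}\in E$,
and set
\[
 \Phi=\sum_{j=0}^{k} e(Z_{j+1},Z_j).
\]
The term for $j=k$ is zero, so each edge contributes between $0$ and $2k$ to
$\Phi$. A swap of $u\in V_i$ and $v\in V_{i+1}$ affects only the two terms that
involve $Z_{i+1}$. Their sum is
\[
 e(Z_{i+1},Z_i)+e(Z_{i+2},Z_{i+1})
 =\sum_{x\in Z_{i+1}}\bigl(d_i(x)+d_{i+2}(x)\bigr).
\]
The swap leaves the functions $d_i$ and $d_{i+2}$ unchanged, and
$0\le d_{i+2}\le d_i$. It therefore raises $\Phi$ by
\[
 d_i(u)+d_{i+2}(u)-d_i(v)-d_{i+2}(v)\;\ge\;d_i(u)-2d_i(v)\;>\;d_i(u)/3.
\]
Now $\Phi$ starts at $0$, never exceeds $2k|E|$, and decreases only at
deletions, by at most $2k$ each time. Since $|E|$ plus the number of deletions
equals the number of insertions, the swaps raise $\Phi$ by at most $2kt$ in
total.
\end{proof}

\head{Data Structures.}
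We store each of $G_0,\dots,G_k$ by adjacency arrays. Every edge has a record,
kept in a balanced search tree, that is cross-linked with its array entries.
Arrays grow by doubling, and a deleted entry is overwritten by the last one.
Adding or removing an edge in one $G_i$ thus takes amortized constant time. For
each $i<k$ we keep $V_i$ in a max-heap and $V_{i+1}$ in a min-heap, both keyed
by the degree $d_i$ in $G_i$.

We write $A(x)$ for the adjacency array of $x$ in $G_{\ell(x)}$. It lists the
neighbors of $x$ on its own level and above. By Lemma~\ref{lem:degree},
$|A(x)|\le 24\alpha$ after every update.

\begin{lem}\label{lem:time}
The levels can be maintained deterministically in amortized time $O(\log^2 n)$
per update.
\end{lem}
\begin{proof}
Inserting or deleting an edge touches at most $k+1$ graphs. It changes at most
four keys, since each vertex lies in at most two heaps. Comparing the tops of
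the heaps finds a violation of \eqref{eq:inv}, if there is one, in time $O(k)$.

A swap of $u\in V_i$ and $v\in V_{i+1}$ changes only the graph $G_{i+1}$. We
remove the at most $d_i(v)$ edges of $v$ from it, and add the edges of $u$ by
scanning its $d_i(u)$ neighbors in $G_i$. Updating the affected keys and moving
$u$ and $v$ to their new heaps takes $O(d_i(u))$ heap operations. So we spend
$O(\log n)$ time per update and per unit of cost, and Lemma~\ref{lem:cost}
gives the claim.
\end{proof}

\section{Explicit Coloring with $O(\alpha\log n)$ Colors}\label{sec:explicit}

Let $H$ be the subgraph of $G$ formed by the edges whose endpoints lie on the
same level, and let $\deg(v)$ denote the degree in $H$. We maintain a proper
coloring $c$ of $H$ with $1\le c(v)\le 4\deg(v)+1$. The color of $v$ in $G$ is
the pair $(\ell(v),c(v))$.

\head{Initialization.}
We set $c(v)=1$ for all $v$. Each vertex also stores its adjacency list in $H$
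and the time at which it was last recolored.

\head{Updates.}
To \emph{recolor} a vertex $v$ with $\deg(v)=D$, we draw $c(v)$ uniformly from
those numbers in $\{1,\dots,2D+1\}$ that no neighbor of $v$ in $H$ holds. There
are at least $D+1$ of them, and the step takes time $O(D+1)$. We process the
changes to $H$ one edge at a time.
\begin{itemize}
\item After inserting $\{x,y\}$ with $c(x)=c(y)$, we recolor the endpoint that
 was recolored more recently (either one, if neither has been recolored).
\item After deleting $\{x,y\}$, we recolor each endpoint $v$ with
 $c(v)>4\deg(v)+1$.
\end{itemize}
These rules keep $c$ proper and preserve the bound on $c(v)$.

\head{Analysis.}
A recoloring is expensive when the degree is large, but then the new color is
likely to survive many updates.

\begin{lem}\label{lem:recolor}
Any fixed sequence of $s$ updates to $H$ is processed in expected time $O(s)$.
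\end{lem}
\begin{proof}
We may assume that the sequence ends by deleting all remaining edges, as this
at most doubles its length. Fix a vertex $v$, and let $s_v$ be the number of
updates incident to $v$. Only these updates recolor $v$, each at most once.

Suppose an update recolors $v$ at degree $D$. The \emph{weight} of this
recoloring is $D+1$. Its \emph{window} consists of this update and the next
$\lfloor D/2\rfloor$ updates incident to $v$, which exist by our assumption.
Call the recoloring \emph{lasting} if $v$ is not recolored again in the window.

We claim that, given all earlier random choices, the recoloring is lasting with
probability at least $1/2$. Let $W$ be the set of vertices $w$ such that one of
the later updates in the window inserts $\{v,w\}$. This set is determined by
the sequence, and $|W|\le D/2$. So with probability at least $1/2$, the new
value $c(v)$ differs from all colors that the vertices of $W$ hold at this
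moment. Assume that it does, and suppose some later update in the window
recolors $v$. The first such update is not a deletion, because
$\deg(v)\ge D/2$ throughout the window and $c(v)\le 2D+1$. Nor is it an
insertion of an edge $\{v,w\}$: if $c(w)=c(v)$, then $w$ was recolored after
$v$, and the rule picks $w$. This proves the claim.

By the claim and linearity of expectation, the expected weight of all
recolorings of $v$ is at most twice the expected weight of the lasting ones.
The windows of the lasting ones are disjoint, and a window of weight $D+1$
contains $\lfloor D/2\rfloor+1\ge(D+1)/2$ updates. Hence all recolorings of $v$
have expected total weight at most $4s_v$. Summing over $v$ completes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit}]
Adjacent vertices differ in $\ell$ or in $c$. After each update of $G$,
Lemma~\ref{lem:degree} gives $\deg(v)\le 24\alpha$ and thus
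$c(v)\le 96\alpha+1$. We store the pair $(\ell(v),c(v))$ as the integer
$(k+1)(c(v)-1)+\ell(v)+1$ and rewrite it whenever $\ell(v)$ or $c(v)$ changes.
This integer is at most $(k+1)(96\alpha+1)=O(\alpha\log n)$.

A swap of $u\in V_i$ and $v\in V_{i+1}$ changes $H$ only in edges of $G_i$
incident to $u$ or $v$. There are at most $2d_i(u)$ of them, and we find them
by scanning two arrays. By Lemma~\ref{lem:cost}, $t$ updates to $G$ therefore
cause $O(t\log n)$ updates to $H$. The levels do not depend on the random
choices, so this sequence of updates is fixed in advance.
Lemmas~\ref{lem:time} and~\ref{lem:recolor} now give the time bound.
\end{proof}

\section{Dynamic Arboricity Decomposition}\label{sec:forests}

Order the vertices by level, breaking ties by a fixed numbering. Directing each
edge towards its later endpoint gives an acyclic orientation of outdegree at
most $24\alpha$. It is known that such an orientation yields forests
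directly~\cite{cr,liu}.

\begin{proof}[Proof of Corollary~\ref{cor:forests}]
Put an edge $\{x,y\}$, with $x$ before $y$, into $F_j$ if $y$ is the $j$-th
entry of $A(x)$. Only $F_1,\dots,F_{24\alpha}$ can be nonempty. No $F_j$
contains a cycle, because the first vertex $x$ of the cycle would have two
neighbors at position $j$ of $A(x)$. An edge changes its forest only if one of
its array entries is written, or if a swap of $u\in V_i$ and $v\in V_{i+1}$
occurs and it is an edge of $G_i$ at $u$ or $v$. The algorithm of
Lemma~\ref{lem:time} can update these edges with constant overhead.
\end{proof}

\section{Implicit Coloring with $2^{O(\alpha)}$ Colors}\label{sec:implicit}

We separate neighbors on the same level greedily, and neighbors on different
levels by the parity of a walk that moves upwards. As there are only $k+1$
levels, a query has time to follow such a walk step by step.

\head{Initialization and Updates.}
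We maintain the levels of Section~\ref{sec:levels} and count the updates. A
vertex $v$ may carry a \emph{label} $g(v)$, stamped with the value of the
counter. Labels with an old stamp are ignored, so after each update all
vertices are unlabeled.

\head{Queries.}
For $j\ge1$, the \emph{$j$-walk} from a vertex repeats the following step: from
the current vertex $x$, move to the $j$-th entry of $A(x)$ if this entry exists
and lies on a higher level than $x$, and otherwise stop. We answer $\query(v)$
as follows.
\begin{enumerate}
\item If $v$ is unlabeled, let $g(v)$ be the least nonnegative integer that is
 not the label of a vertex in $A(v)$.
\item Compute the set $B(v)$ of all $j$ such that the $j$-walk from $v$ makes
 an odd number of steps. Only $j\le|A(v)|$ need to be tried, since the other
 walks make no step.
\item Return the pair $(g(v),B(v))$, encoded as the integer
 $2^{g(v)}\bigl(1+\sum_{j\in B(v)}2^j\bigr)$.
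\end{enumerate}
The encoding is injective because the second factor is odd.

\head{Analysis.}
We check that the answers are consistent and then count the colors.

\begin{lem}\label{lem:proper}
If adjacent vertices $u$ and $v$ are queried with no update in between, then
they receive different colors.
\end{lem}
\begin{proof}
If $\ell(u)=\ell(v)$, then each of the two lies in the array of the other. The
one labeled later avoids the label of the one labeled earlier, so
$g(u)\ne g(v)$. Otherwise, say $\ell(u)<\ell(v)$. Then $v$ is the $j$-th entry
of $A(u)$ for some $j$. The $j$-walk from $u$ is one step to $v$ followed by
the $j$-walk from $v$, so $j$ lies in exactly one of $B(u)$ and $B(v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:implicit}]
Lemma~\ref{lem:proper} gives correctness and Lemma~\ref{lem:time} gives the
update time. We have $g(v)\le|A(v)|\le 24\alpha$ and
$B(v)\subseteq\{1,\dots,24\alpha\}$, so every color is below $2^{48\alpha+1}$.
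Steps~1 and~3 take time $O(\alpha)$. Step~2 follows at most $24\alpha$ walks of
at most $k$ steps each, which takes time $O(\alpha\log n)$.
\end{proof}

\appendix

\section{Further Related Work}\label{sec:related}

Implicit colorings with far fewer colors are now known. Christiansen, Nowicki
and Rotenberg~\cite{cnr} use $O(\alpha^2)$ colors deterministically, with a
larger query time than in Theorem~\ref{thm:implicit}. Ghaffari and
Grunau~\cite{gg} use $O(\alpha)$ colors, either with randomization or with
amortized query time. Both papers take an adaptive orientation as a black box.
The Cole--Vishkin query described in~\cite{gg} can also be run on the
orientation of Section~\ref{sec:forests}. It gives $2^{O(\alpha)}$ colors in
time $O(\alpha\log^* n)$, with answers that do not depend on the order of the
queries.

Chekuri et al.~\cite{chekuri} maintain an adaptive $O(\alpha)$-orientation by
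balancing the outdegrees in a multigraph with many copies of each edge. Their
update time is $O(\log^2 n\log\alpha)$ amortized or $O(\log^3 n\log\alpha)$ in
the worst case. De Man et al.~\cite{deman} recently obtained logarithmic
amortized work for batch-dynamic coreness and an associated acyclic
orientation. We therefore claim no priority for the time bound of
Appendix~\ref{sec:faster}; we have not compared their analysis with ours in
detail. When a bound on the arboricity is known in advance, the algorithm
of~\cite{bf} has been shown to make a sublogarithmic amortized number of edge
flips~\cite{hw,dhulipala,mens}.

\section{Logarithmic Update Time}\label{sec:faster}

Only the heaps and the search for a violation cost more than constant time per
unit of swap cost. We replace each heap by $k+2$ doubly linked lists. Bucket
$b$ holds the vertices whose key has exactly $b$ binary digits, and bucket $0$
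holds those with key $0$. A mask of $k+2$ bits records the nonempty buckets,
and a table of size $O(n)$ gives the highest and lowest set bit of any key or
mask. We can then insert a vertex, delete it, change its key, or find the
highest or lowest nonempty bucket in constant time.

We keep a list of \emph{marked} indices, and mark $i$ whenever one of its two
bucket structures or a key in them changes. While some $i$ is marked, we unmark
it, take $u\in V_i$ from the highest nonempty bucket and $v\in V_{i+1}$ from
the lowest, and swap them if $d_i(u)>3d_i(v)$. Lemma~\ref{lem:cost} applies
unchanged, and each test is paid for by the operation that set its mark. We now
spend $O(\log n)$ time per update and $O(1)$ time per unit of cost, for an
amortized total of $O(\log n)$.

When no index is marked, each $i$ either is still in its initial state, with
all keys zero, or has passed a test with some pair $u,v$ since its last change.
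Keys in one bucket differ by a factor of at most $2$. In the second case, all
$u'\in V_i$ and $v'\in V_{i+1}$ therefore satisfy
\[
 d_i(u')\le 2d_i(u)\le 6d_i(v)\le 12\,d_i(v').
\]
So \eqref{eq:inv} holds with $12$ in place of $3$, and Lemma~\ref{lem:degree}
holds with $96\alpha$ in place of $24\alpha$. In
Sections~\ref{sec:explicit}--\ref{sec:implicit} only the constants change, and
Theorems~\ref{thm:explicit} and~\ref{thm:implicit} and
Corollary~\ref{cor:forests} hold with update time $O(\log n)$.

\end{document}
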